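\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{School Choice with Multiple Priorities and General Admission Policies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\textbf{Abstract}
\end{center}

When every school has an original and an adjusted linear priority order,
Kitahara and Okumura give a mechanism that is optimal for the students favored
by the adjustment and responsive to stronger adjustments. We extend this theorem
from priority orders to substitutable admission policies, under any fairness
standard with two exchange properties. In particular, every seat may have its
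own adjusted order, which covers bonus points, reserves for overlapping groups,
and mixtures of the two. We also show that the two properties mark the exact
boundary of tractability. When they hold, any stable matching can be improved in
polynomial time as far as possible for any group that leaves no tie between two
outsiders. Any single standard that violates one of them makes this task
NP-hard. As a consequence, finding a student optimal stable matching under
acyclic priorities is NP-hard.

\newpage

\section{Introduction}

This paper studies school choice markets in which an affirmative action policy
is laid over an existing priority order, so that a school has more than one
criterion for admission. Bonus points are the simplest such policy, since they
replace one ranking by another. Many actual policies are not of this form.
Boston gave walk zone priority at only a part of each school's seats (Dur et al.
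(2018)), and India reserves positions for groups that overlap (S\"{o}nmez and
Yenmez (2022)). Under these policies, whether one student is admitted ahead of
another depends on who else applies.

Kitahara and Okumura (2023a) treat policies of the first kind. Each school has
an original and an adjusted linear order, and a matching is M-stable if it is
individually rational, non-wasteful, and respects the comparisons on which the
two orders agree. Their main theorem (Theorem 3 there) gives an M-stable
mechanism with two properties. It is \emph{improved-group optimal}: no M-stable
matching Pareto dominates its outcome for a group that contains the students
favored by the adjustment, even if the other students may be harmed. It is also
\emph{responsive}: the outcome under a weaker adjustment never Pareto dominates,
for such a group, the outcome under a stronger one.

We ask how far this theorem extends. To do so, we describe a fairness notion by
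listing the pairs of admitted and waiting students that it accepts at a school.
We call such a list a standard, and identify two exchange properties of
standards. The first says that a student who can leave as part of a large
rearrangement can also be replaced on her own. The second says when two
replacements can be made together.

First, we show that these properties suffice. A polynomial-time algorithm
improves any stable matching as far as possible for a given group, provided that
no two students outside the group are tied for a seat (Theorem 1). Started from
the deferred acceptance outcome of a substitutable policy, it is improved-group
optimal among all stable matchings, and responsive (Theorem 2). In particular,
both properties can be achieved when every \emph{seat} has its own adjusted
order (Theorem 3). The model of Kitahara and Okumura is the case in which the
seats of each school are identical.

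Second, we show that the exchange properties cannot be weakened. Take any
standard that violates one of them, and let the remaining schools have linear
priorities with at most one tie. Then the problem solved in Theorem 1 is NP-hard
(Theorem 4). One consequence settles a problem left open by Kitahara and Okumura
(2023b): unless P $=$ NP, no polynomial-time mechanism finds a student optimal
stable matching for all acyclic priorities.

\section{Related literature}

The closest studies are Kitahara and Okumura (2023a) and the two papers that
develop it. Kitahara and Okumura (2026b) prove group optimality and
responsiveness for two linear orders per school. Kitahara and Okumura (2026a)
show that the efficiency adjusted deferred acceptance (EADA) algorithm of Kesten
(2010) is student optimal for partial orders, and that both EADA and stable
improvement cycles can fail for acyclic relations. We show that no
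polynomial-time algorithm can repair this failure unless P $=$ NP. Our algorithm
is not EADA and need not select the same matching, but it gives the same
optimality and responsiveness guarantees on a larger domain.

Second, our algorithm belongs to the family of stable improvement cycle
algorithms of Erdil and Ergin (2008). Dur et al. (2019) and Kitahara and Okumura
(2021) extend these to partial fairness and partial orders. Erdil and Kumano
(2019), Erdil et al. (2022) and Bando et al. (2025) extend them to choice
correspondences. These results concern optimality for all students together,
which does not imply optimality for a group. Our first exchange property is
modeled on the bridging property of Erdil et al. (2022). The second is a form of
the unique matching lemma for matroids (see Schrijver (2003)). The use of
shortest cycles comes from matroid intersection, and also appears in Bando et
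al. (2025), who allow variations in the size of the admitted set that we
exclude.

Third, Kojima (2012) shows that stability conflicts with responsiveness to
affirmative action. Do\u{g}an (2016) obtains responsiveness for the minority
reserves of Hafalir et al. (2013), and Jiao and Shen (2021) obtain it for
priority-based policies. Theorem 2 treats both instruments at once.
Seat-specific priorities are due to Kominers and S\"{o}nmez (2016), who fill the
seats in a fixed order. Example 4 shows why we cannot do so.

Finally, Claim 3 adapts the lattice argument for stable matchings (see Alkan
(2002)). The substitutability of optimal assignments, used for Theorem 3, goes
back to Shapley (1962). The reduction for Theorem 4 follows the pattern of Gabow
et al. (1976) for paths that avoid forbidden pairs.

\section{Model}

There are finite sets $I$ of students and $S$ of schools. Student $i$ has a
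strict preference $P_i$ over $S\cup\{\emptyset\}$, with weak version $R_i$. A
\textbf{matching} $\mu$ gives each student an element
$\mu(i)\in S\cup\{\emptyset\}$, and $\mu(s)$ is the set of students assigned to
$s$. It is \textbf{individually rational} if $\mu(i)R_i\emptyset$ for all $i$.
We write $X+i$ and $X-i$ for $X\cup\{i\}$ and $X\setminus\{i\}$.

For a group $G\subseteq I$, write $\nu\geq_G\mu$ if $\nu(i)R_i\mu(i)$ for all
$i\in G$, and write $\nu\geq\mu$ when $G=I$. If also $\nu(i)\neq\mu(i)$ for some
$i\in G$, then $\nu$ \textbf{Pareto dominates $\mu$ for $G$}. The matching
$\nu\vee\mu$ gives each student the better of her two assignments.

The students \textbf{waiting} at $s$ are
$W_s(\mu)=\{i\in I\mid sP_i\mu(i)\}$. A \textbf{state} is a pair $(X,W)$ of
disjoint sets of students, and the state of $s$ at $\mu$ is
$(\mu(s),W_s(\mu))$. A \textbf{standard} is a family $\F$ of states, called
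\textbf{acceptable}, with the following properties.

\begin{description}
\item[(F1)] If $(X,W)\in\F$ and $V\subseteq W$, then $(X,V)\in\F$.

\item[(F2)] If $(X,W),(Y,V)\in\F$ and $Y\subseteq X\cup W$, then $|Y|\leq|X|$.
\end{description}

By (F1), the withdrawal of a waiting student creates no objection. Condition
(F2) is the law of aggregate demand, and it holds under any capacity constraint
together with non-wastefulness.

Each school $s$ has a standard $\F_s$, which incorporates its capacity. A
matching is \textbf{stable} if it is individually rational and the state of
every school is acceptable. Thus it suffices to specify $\F_s$ on the students
who prefer $s$ to $\emptyset$, whom we call its \textbf{applicants}. A stable
matching is \textbf{$G$ optimal} if no stable matching Pareto dominates it for
$G$. An $I$ optimal one is a \textbf{student optimal stable matching} (SOSM). In
statements on running time, we assume that acceptability can be tested in
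polynomial time.

\subsubsection*{Example 1}

Let a school have capacity $q$ and an asymmetric priority relation $\succ$.
Accept $(X,W)$ if $|X|=\min\{q,|X\cup W|\}$ and there are no $i\in W$ and
$j\in X$ with $i\succ j$. This gives the usual stability.

For a set $\vartriangleright$ of priority relations, let $m(\vartriangleright)$
be the asymmetric part of their union. M-stability is stability for
$m(\vartriangleright)$, which is a partial order if all members of
$\vartriangleright$ are weak orders (Kitahara and Okumura (2023a, Proposition 1
and Lemma 1)). For linear orders, $m(\vartriangleright)$ is their intersection.

\subsubsection*{Example 2}

Let a school have a set $T$ of $q$ seats, each seat $t$ with a strict partial
order $\succ_t$. Students are indifferent among the seats. A \textbf{seating}
for $(X,W)$ is a bijection $\pi:T\rightarrow X$ such that there are no $t\in T$
and $i\in W$ with $i\succ_t\pi(t)$. The \textbf{seat-specific standard} accepts
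$(X,W)$ if it has a seating, or if $W=\emptyset$ and $|X|\leq q$. Acceptability
is tested by bipartite matching. If all seats have the same order, this is the
standard of Example 1.

\section{Exchange standards}

Fix a standard $\F$ and $(X,W)\in\F$. A state $(Y,V)\in\F$ is a
\textbf{successor} of $(X,W)$ if
\begin{equation*}
Y\subseteq X\cup W,\quad V\subseteq W\quad\text{and}\quad|Y|=|X|.
\end{equation*}
Successors describe what a Pareto improvement can do to a school.

\begin{lemma}
If $\mu$ and $\nu$ are stable and $\nu\geq\mu$, then they leave the same
students unmatched, and the state of each school at $\nu$ is a successor of its
state at $\mu$.
\end{lemma}

\textbf{Proof.} We have $\nu(s)\subseteq\mu(s)\cup W_s(\mu)$ and
$W_s(\nu)\subseteq W_s(\mu)$. By (F2), $|\nu(s)|\leq|\mu(s)|$ for all $s$. Every
student matched at $\mu$ is matched at $\nu$, so all these inequalities are
equalities and no other student is matched. \textbf{Q.E.D.}\medskip

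We say that $n\in W$ \textbf{can replace} $l\in X$ at $(X,W)$ if
$(X-l+n,W-n)\in\F$. We call $\F$ an \textbf{exchange standard} if the following
hold at every $(X,W)\in\F$.

\begin{description}
\item[(E1)] If $(Y,V)$ is a successor and $l\in X\setminus Y$, then some
$n\in W\setminus V$ can replace $l$.

\item[(E2)] If $n$ can replace $l$, $n'$ can replace $l'\neq l$, and $n'$ cannot
replace $l$, then $(X-l-l'+n+n',\,W-n-n')\in\F$.
\end{description}

\begin{proposition}
Every seat-specific standard is an exchange standard.
\end{proposition}

\textbf{Proof.} Both properties are trivial if $W=\emptyset$, so fix $(X,W)$
with a seating $\pi$. Say that $j\in X\cup W$ \emph{fits} seat $t$ if no
$i\in W$ satisfies $i\succ_t j$. Draw an arc from $\pi(t)$ to each student who
fits $t$. If there is a path from $l\in X$ to $n\in W$, then $n$ can replace
$l$: each student on the path after $l$ takes the seat of her predecessor.

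Let $(Y,V)$ be a successor with a seating $\pi'$, and let $l\in X\setminus Y$.
We construct a path from $l$ to $W\setminus V$. Suppose that the current student
is $\pi(t)$. If $\pi'(t)$ fits $t$, go to $\pi'(t)$, who is not in $V$.
Otherwise, go to a $\succ_t$-maximal member of $\{i\in W\mid i\succ_t\pi'(t)\}$.
She fits $t$ by transitivity, and she is not in $V$ because $\pi'$ is a seating.
Stop on reaching $W$. No member of $X$ is visited twice, since
$\pi'\circ\pi^{-1}$ is injective and $l$ is not in its range. Hence the path
ends in $W\setminus V$, which proves (E1).

Applied to $(Y,V)=(X-l+n,W-n)$, this construction shows that $n$ can replace $l$
only if there is a path from $l$ to $n$. Under the hypothesis of (E2), there are
therefore paths from $l$ to $n$ and from $l'$ to $n'$, but none from $l$ to
$n'$. The two paths are then disjoint, and shifting seats along both gives the
required seating. \textbf{Q.E.D.}\medskip

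The next lemma is our main tool. It allows a replacement to be added to any
rearrangement that releases no competitor for the same place.

\begin{lemma}
Let $\F$ be an exchange standard and $(Y,V)$ a successor of $(X,W)$. Suppose
that, at $(X,W)$, some $n\in V$ can replace $l$ and no member of $W\setminus V$
can. Then $l\in Y$ and $(Y-l+n,V-n)\in\F$.
\end{lemma}

\textbf{Proof.} By (E1), $l\in Y$. We use induction on $|W|$. If $Y=X$, the
conclusion follows from (F1). Otherwise, take $l'\in X\setminus Y$ and, by (E1),
$n'\in W\setminus V$ who can replace $l'$. Let $\sigma=(X-l'+n',W-n')$. Then
$(Y,V)$ is a successor of $\sigma$. Since $n'$ cannot replace $l$ at $(X,W)$,
(E2) shows that $n$ can replace $l$ at $\sigma$.

Suppose that some $n''\in(W-n')\setminus V$ can replace $l$ at $\sigma$. The
resulting state is a successor of $(X,W)$ with waiting set $W-n'-n''$. By (E1),
$n'$ or $n''$ can replace $l$ at $(X,W)$, a contradiction. Hence the induction
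hypothesis applies to $\sigma$. \textbf{Q.E.D.}

\section{Replacement algorithm}

Let $\mu$ be stable. We say that $G$ \textbf{covers the ties at $\mu$} if, at
every successor of the state of every school at $\mu$, each admitted student can
be replaced by at most one student outside $G$. The group $I$ always covers the
ties.

The \textbf{replacement algorithm} for $G$ starts from $\mu^0=\mu$.

\begin{description}
\item[Round $k\geq0$]\mbox{}

\begin{enumerate}
\item Draw an arc $l\rightarrow n$ whenever $n$ can replace $l$ at the state of
school $\mu^k(l)$. Call a student \textbf{live} if a directed cycle can be
reached from her, and delete the other students. If no student is live, stop and
output $\mu^*=\mu^k$.

\item For each $l$ with an arc to a live member of $G$, delete all arcs from $l$
to students outside $G$.

\item Choose a shortest cycle of the remaining graph. For each of its arcs
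$l\rightarrow n$, assign $n$ to $\mu^k(l)$. Call the result $\mu^{k+1}$.
\end{enumerate}
\end{description}

Every live student still has an outgoing arc after Step 2, so the cycle in Step
3 exists. Its students become strictly better off and no one else moves. Hence
at most $|I||S|$ cycles are carried out.

\begin{theorem}
Suppose that every school has an exchange standard, $\mu$ is stable, and $G$
covers the ties at $\mu$. Then the algorithm finds in polynomial time a stable
matching $\mu^*\geq\mu$ such that, for every stable $\nu\geq\mu$,
\begin{equation*}
\nu\geq_G\mu^*\quad\text{implies}\quad\mu^*\geq\nu.
\end{equation*}
\end{theorem}

We prove Theorem 1 in Appendix A.1. Taking $G=I$ gives an SOSM above any stable
matching. The following example explains Step 2 and the condition on $G$.

\subsubsection*{Example 3}

Student $l$ holds the only seat of $s$ and prefers $s'$. The two seats of $s'$
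are held by $n$ and $n'$, who prefer $s$ and are tied there below $l$. Student
$l$ has the lowest priority at $s'$. Exchanging $l$ with either $n$ or $n'$
gives an SOSM. For $G=\{l,n'\}$, only the exchange with $n'$ is $G$ optimal, and
Step 2 selects it. The group $G=\{l\}$ does not cover the ties, and for it no
matching has the property in Theorem 1.

\section{Improvements}

Theorem 1 compares $\mu^*$ only with matchings that harm no one relative to
$\mu$. We now remove this restriction by starting from the outcome of a policy.

A \textbf{policy} for $s$ selects a subset $C_s(A)$ from each set $A$ of
applicants so that $(C_s(A),A\setminus C_s(A))\in\F_s$, and is
\textbf{substitutable}:
\begin{equation*}
A'\subseteq A\quad\text{implies}\quad C_s(A)\cap A'\subseteq C_s(A').
\end{equation*}
An individually rational matching $\mu$ is \textbf{$C$-stable} if
$C_s(\mu(s)\cup W_s(\mu))=\mu(s)$ for all $s$. Such a matching is stable.
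Student-proposing deferred acceptance finds one. Indeed, let each school choose
from all students who have proposed to it so far. By substitutability, no
rejection is ever reversed, and at the end the students who have proposed to $s$
are exactly $\mu(s)\cup W_s(\mu)$.

A student $i$ is \textbf{protected} if, for every $s$, $(X,W)\in\F_s$ and
$i\in W$ imply $i\notin C_s(X\cup W)$. That is, the standard never lets her wait
when the policy would admit her. In the model with two linear orders, if the
policy follows the adjusted order, then every student who is never moved up is
protected.

\begin{theorem}
Suppose that every school has an exchange standard and a policy, and that every
student outside $G$ is protected. Let $\mu$ be $C$-stable. Then $G$ covers the
ties at $\mu$, and the outcome $\mu^*$ of the replacement algorithm has the
following properties.

\begin{description}
\item[(i)] Every stable $\nu$ with $\nu\geq_G\mu^*$ satisfies $\mu^*\geq\nu$.
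Hence $\mu^*$ is $G'$ optimal for every $G'\supseteq G$.

\item[(ii)] If $\F'_s\subseteq\F_s$ for all $s$, then no matching that is stable
for $(\F'_s)_{s\in S}$ Pareto dominates $\mu^*$ for any $G'\supseteq G$.
\end{description}
\end{theorem}

The proof is in Appendix A.2. Part (ii) is responsiveness, since a stronger
policy justifies more departures from the original priorities and so enlarges
the standard.

We now apply Theorem 2 to seats. Each school $s$ has an original linear order
$\succ_s$, and each seat $t$ of $s$ has an adjusted linear order $\succ'_t$. An
open seat has $\succ'_t\,=\,\succ_s$. A reserved seat moves its eligible
students to the top, and different seats may have different, overlapping sets of
eligible students. Any seat may also award bonus points that vary across
students.

A matching is \textbf{M-stable} for $(\succ,\succ')$ if it is stable for the
seat-specific standards with partial orders $\succ_s\cap\succ'_t$. Thus the
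admitted students can be seated so that no waiting student outranks the occupant
of a seat in both of its orders. A student $i$ is \textbf{improved} if
$j\succ_s i$ and $i\succ'_t j$ for some student $j$ and some seat $t$ of some
school $s$. We say that $\succ'$ is \textbf{stronger} than $\succ''$ if
$j\succ_s i$ and $i\succ''_t j$ always imply $i\succ'_t j$. For instance,
turning open seats into reserved seats makes a profile stronger.

\subsubsection*{Example 4}

One might try to treat each seat as a separate school, let students rank the
seats in a fixed order, and apply the theorem of Kitahara and Okumura (2023a).
This does not work. Consider one school with two seats and
\begin{equation*}
\succ_s:\ a\ h\ b\ c,\qquad\succ'_{t_1}:\ a\ b\ h\ c,\qquad
\succ'_{t_2}:\ a\ c\ h\ b.
\end{equation*}
The improved students are $b$ and $c$. Suppose that $a$ ranks $t_1$ first and
that only $a$, $h$ and $b$ apply. In the split market, $a$ takes $t_1$, and then
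$h$ must take $t_2$. However, seating $a$ at $t_2$ and $b$ at $t_1$ is M-stable
and better for the improved students. If $a$ ranks $t_2$ first, the same failure
occurs with $c$ in place of $b$.

\begin{theorem}
With seat-specific adjusted orders, there is a polynomial-time mechanism $\phi$
such that the following hold for every group $G$ that contains the students
improved by $\succ'$.

\begin{description}
\item[(i)] $\phi(\succ,\succ')$ is a $G$ optimal M-stable matching for
$(\succ,\succ')$.

\item[(ii)] If $\succ'$ is stronger than $\succ''$, then $\phi(\succ,\succ')$ is
not Pareto dominated for $G$ by $\phi(\succ,\succ'')$, or by any other M-stable
matching for $(\succ,\succ'')$.

\item[(iii)] If the seats of each school share one adjusted order, then
$\phi(\succ,\succ')\geq\nu$ for every $\nu$ that is stable for $\succ'$.
\end{description}
\end{theorem}

The proof, in Appendix A.3, constructs a policy that protects every student who
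is not improved. With identical seats, (i) and (ii) are the two properties in
Theorem 3 of Kitahara and Okumura (2023a). In general, filling the seats in any
fixed order according to $\succ'$ gives an acceptable state. Thus, by (i), no
order of precedence makes deferred acceptance Pareto dominate $\phi$ for the
improved students.

\section{Maximal domain}

We now prove a converse of Theorem 1. A school is \textbf{elementary} if it has
the standard of Example 1 for a priority that is linear, except that one pair of
consecutive students may be tied. Such a priority is the intersection of two
linear orders. A school is a \textbf{copy} of a standard $\F$ if, after its
applicants are renamed, its standard is the restriction of $\F$ to them.

\begin{theorem}
Fix any standard $\F$, on a finite set of students, that is not an exchange
standard. Given a market, a stable matching $\mu$ and a group $G$, it is NP-hard
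to decide whether some stable $\nu\geq\mu$ Pareto dominates $\mu$ for $G$. This
holds even if every school is elementary or a copy of $\F$, every student
applies to at most three schools, and at most one student outside $G$ waits at
each school at $\mu$. If $\F$ violates (E1), it holds with $G=I$.
\end{theorem}

The proof is in Appendix A.4. In the \textbf{group improvement problem}, we are
given a stable $\mu$ and a group $G$ that covers the ties at $\mu$. We must find
a stable $\mu^*\geq\mu$ that no stable $\nu\geq\mu$ Pareto dominates for $G$.
The groups in Theorem 4 cover the ties, and a solution $\mu^*$ benefits some
member of $G$ exactly when the answer in Theorem 4 is yes. Theorems 1 and 4
therefore give the following.

\begin{corollary}
Assume that P $\neq$ NP. Let $\mathcal{D}$ be any class of standards that
includes the elementary ones. The group improvement problem for markets whose
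schools are copies of members of $\mathcal{D}$ is solvable in polynomial time if
and only if every member of $\mathcal{D}$ is an exchange standard.
\end{corollary}

The hardness need not come from the initial matching.

\begin{remark}
Suppose that $\F$ violates (E1) or (E2) at $(X,W)$, and that no acceptable state
has a member of $X$ waiting. Then it is NP-hard to find any $G$ optimal stable
matching, with $G=I$ if (E1) is violated.
\end{remark}

Indeed, in the market of Appendix A.4, each copy of $\F$ starts in the state
$(X,W)$, and the initial students of each elementary school have priority over
its other applicants. So no stable matching lets a student wait at her initial
school, and every stable matching $\nu$ satisfies $\nu\geq\mu$.

\begin{corollary}
Finding an SOSM for acyclic priorities is NP-hard, even if every priority
relation is obtained from a linear order by deleting at most one pair. The same
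holds for student optimal M-stable matchings when every school has one linear
order and one partial order.
\end{corollary}

\textbf{Proof.} Let $q=1$, and delete $(i_2,i_4)$ from the linear order
$i_1\ i_2\ i_3\ i_4$. The state $(\{i_1\},\{i_2,i_3,i_4\})$ has the successor
$(\{i_4\},\{i_2\})$, but only $i_2$ can replace $i_1$. Hence (E1) fails. Since
$i_1$ never waits, Remark 1 applies. Students who do not apply to a school can
be added at the bottom of its order. Finally, deleting $(i,j)$ from a linear
order $\succ'$ gives $m(\{\succ',\succ\})$ for the partial order
$\succ\,=\{(j,i)\}$. \textbf{Q.E.D.}\medskip

The standard in this proof satisfies (E2), because under a single priority
relation all admitted students have the same replacements. Choosing by the
linear order is a policy for it. Hence (E1) cannot be dropped from Theorem 2,
whatever polynomial-time mechanism is used, unless P $=$ NP. The next example
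shows the same for (E2).

\subsubsection*{Example 5}

On $\{l,l',f,n',n\}$, accept $(X,W)$ if $|X|=\min\{2,|X\cup W|\}$, neither $l$
nor $l'$ waits, and $f$ does not wait when $X$ is $\{l',n'\}$ or $\{n,n'\}$.

To check (E1), take a successor $(Y,V)$ of $(X,W)$ with $Y\neq X$. If
$f\notin W$, any waiting student can replace anyone. If $f\in W\setminus V$,
then $f$ can replace anyone. If $f\in V$, then $Y\neq\{n,n'\}$, so exactly one
student enters, and she can replace the one who leaves. However, (E2) fails at
$(\{l,l'\},\{f,n',n\})$.

Choosing the best two in the order $l\ l'\ f\ n'\ n$ is a policy, and it
protects $l$ and $n$ at this school. In the market of Appendix A.4, the copies
of $l$ and $n$ are the only students outside $G$, and they are in no tie at any
elementary school. Breaking the ties gives policies for those schools, and then
all hypotheses of Theorem 2 other than (E2) hold. By Remark 1, finding a $G$
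optimal stable matching is NP-hard.

\section{Other applications}

We give one more application of each side of the boundary.

\begin{description}
\item[General policies for two groups] Let $G$ be the minority students, and fix
a linear order and a capacity $q$ for a school. A \emph{two-group rule} is a
substitutable choice function that chooses $\min\{q,|A|\}$ students from each
set $A$ and, within each of $G$ and $I\setminus G$, takes the highest ranked.
Examples are a uniform bonus, the minimum guarantee of Hafalir et al. (2013),
and their combination. Let $C^0$ be the original rule and $C$ the adjusted one,
with $C^0(A)\cap G\subseteq C(A)$ for all $A$. Accept $(X,W)$ if, for
$A=X\cup W$, the set $X$ has $\min\{q,|A|\}$ members, takes the highest ranked
within each group, and satisfies
\begin{equation*}
|C^0(A)\cap G|\leq|X\cap G|\leq|C(A)\cap G|.
\end{equation*}
Appendix A.5 shows that this is an exchange standard and that the policy $C$
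protects the majority. The standard grows when $C$ admits more minority
students. Hence Theorem 2 gives a minority optimal and responsive mechanism for
all these policies at once.

\item[Double blocking] Fang and Yasuda (2021) let a waiting student block if, in
each of two linear orders, she ranks above some admitted student, not
necessarily the same one. Let both orders be school-specific, and accept the
non-wasteful states in which no student blocks. Two orders that differ by an
adjacent transposition give an elementary school. For $q=2$ and the orders
$l\ l'\ f\ n\ n'$ and $n\ n'\ f\ l\ l'$, the state $(\{l,l'\},\{f,n,n'\})$ has
the successor $(\{n,n'\},\{f\})$, but neither $n$ nor $n'$ can replace $l$. So
(E1) fails. In contrast to M-stability, it is NP-hard to decide whether a
matching that is stable in this sense is student optimal.
\end{description}

Finally, we note the scope of Corollary 1. It classifies standards for the
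problem in which the initial matching and the group are part of the input. A
standard that is not an exchange standard may still be tractable for particular
groups or initial matchings, and we have not classified those cases.

\section*{References}

\begin{description}
\item Alkan, A. 2002. A class of multipartner matching markets with a strong
lattice structure. Economic Theory 19, 737--746.

\item Bando, K., Imamura, K., Kawase, Y. 2025. Properties of path-independent
choice correspondences and their applications to efficient and stable matchings.
arXiv:2502.09265.

\item Do\u{g}an, B. 2016. Responsive affirmative action in school choice.
Journal of Economic Theory 165, 69--105.

\item Dur, U., Gitmez, A., Y\i lmaz, \"{O}. 2019. School choice under partial
fairness. Theoretical Economics 14(4), 1309--1346.

\item Dur, U., Kominers, S.D., Pathak, P.A., S\"{o}nmez, T. 2018. Reserve
design: Unintended consequences and the demise of Boston's walk zones. Journal
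of Political Economy 126(6), 2457--2479.

\item Erdil, A., Ergin, H. 2008. What's the matter with tie-breaking? Improving
efficiency in school choice. American Economic Review 98(3), 669--689.

\item Erdil, A., Kitahara, M., Kumano, T., Okumura, Y. 2022. Corrigendum to
``Efficiency and stability under substitutable priorities with ties.'' Journal
of Economic Theory, article 105470.

\item Erdil, A., Kumano, T. 2019. Efficiency and stability under substitutable
priorities with ties. Journal of Economic Theory 184, 104950.

\item Fang, Y., Yasuda, Y. 2021. Misalignment between test scores and colleges'
preferences: Chinese college admission reconsidered. SSRN 3914742.

\item Gabow, H.N., Maheshwari, S.N., Osterweil, L.J. 1976. On two problems in
the generation of program test paths. IEEE Transactions on Software Engineering
SE-2(3), 227--231.

\item Gale, D., Shapley, L.S. 1962. College admissions and the stability of
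marriage. American Mathematical Monthly 69(1), 9--15.

\item Hafalir, I.E., Yenmez, M.B., Yildirim, M.A. 2013. Effective affirmative
action in school choice. Theoretical Economics 8(2), 325--363.

\item Jiao, Z., Shen, Z. 2021. School choice with priority-based affirmative
action: A responsive solution. Journal of Mathematical Economics 92, 1--9.

\item Kesten, O. 2010. School choice with consent. Quarterly Journal of
Economics 125(3), 1297--1348.

\item Kitahara, M., Okumura, Y. 2021. Improving efficiency in school choice
under partial priorities. International Journal of Game Theory 50, 971--987.

\item Kitahara, M., Okumura, Y. 2023a. School choice with multiple priorities.
arXiv:2308.04780.

\item Kitahara, M., Okumura, Y. 2023b. On extensions of partial priorities in
school choice. arXiv:2305.00641.

\item Kitahara, M., Okumura, Y. 2026a. Stable improvement cycle mechanism versus
efficiency-adjusted deferred acceptance mechanism beyond weak priority orders.
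arXiv:2609.12543.

\item Kitahara, M., Okumura, Y. 2026b. School choice problems with priority
adjustments. arXiv:2609.12558.

\item Kojima, F. 2012. School choice: Impossibilities for affirmative action.
Games and Economic Behavior 75(2), 685--693.

\item Kominers, S.D., S\"{o}nmez, T. 2016. Matching with slot-specific
priorities: Theory. Theoretical Economics 11(2), 683--710.

\item Schrijver, A. 2003. Combinatorial Optimization: Polyhedra and Efficiency.
Springer.

\item Shapley, L.S. 1962. Complements and substitutes in the optimal assignment
problem. Naval Research Logistics Quarterly 9, 45--48.

\item S\"{o}nmez, T., Yenmez, M.B. 2022. Affirmative action in India via
vertical, horizontal, and overlapping reservations. Econometrica 90(3),
1143--1176.
\end{description}

\newpage

\section*{Appendices}

\subsection*{A.1. Proof of Theorem 1}

Each round needs at most $|I|^2$ acceptability tests and a shortest cycle
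computation, so the running time is polynomial. We first establish two claims.

\begin{claim}
Every $\mu^k$ is stable.
\end{claim}

\textbf{Proof.} Suppose that $\mu^k$ is stable. Fix a school $s$ with state
$(X,W)$ at $\mu^k$. By Lemma 1, the covering condition applies to this state.
Let $l_a\rightarrow n_a$, $a=1,\ldots,r$, be the arcs of the chosen cycle with
$l_a\in X$, numbered so that those with $n_a\in G$ come first.

We show that $n_b$ cannot replace $l_a$ when $b<a$. Suppose that she can. The
arc $l_a\rightarrow n_b$ would close a shorter cycle, so it was deleted in Step
2. Thus $n_b\notin G$, and then $n_a\notin G$ by the numbering. Two students
outside $G$ can replace $l_a$, which contradicts the covering condition.

Starting from $(Y,V)=(X,W)$, we can therefore apply Lemma 2 to
$(l_1,n_1),\ldots,(l_r,n_r)$ in turn. This gives
$(\mu^{k+1}(s),W\setminus\{n_1,\ldots,n_r\})\in\F_s$. Since no one is made worse
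off, $W_s(\mu^{k+1})\subseteq W\setminus\{n_1,\ldots,n_r\}$, and (F1) completes
the proof. \textbf{Q.E.D.}

\begin{claim}
If $\nu\geq\mu^k$ is stable, then every student $l$ with $\nu(l)\neq\mu^k(l)$ is
live in Round $k$.
\end{claim}

\textbf{Proof.} By Lemma 1, $\mu^k(l)$ is a school $s$, and (E1) gives an arc
from $l$ to some $n\in W_s(\mu^k)\setminus W_s(\nu)$. Then
$\nu(n)\neq\mu^k(n)$. Repeating this argument leads to a cycle.
\textbf{Q.E.D.}\medskip

Now let $\nu\geq\mu$ be stable with $\nu\geq_G\mu^*$. We show by induction that
$\nu^k=\nu\vee\mu^k$ is stable for all $k$. This suffices: no one is live in the
last round, so Claim 2 gives $\nu\vee\mu^*=\mu^*$.

We have $\nu^0=\nu$. Suppose that $\nu^k$ is stable, and let $Z$ be the set of
students on the cycle of Round $k$. Let
\begin{equation*}
Q=\{i\in I\mid\mu^{k+1}(i)P_i\nu^k(i)\}.
\end{equation*}
Since $\nu^k\geq\mu^k$ and $\nu^k\geq_G\mu^*\geq\mu^{k+1}$, we have
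$Q\subseteq Z\setminus G$. If $Q=\emptyset$, then $\nu^{k+1}=\nu^k$.

Otherwise, take an arc $l\rightarrow n$ of the cycle with $n\in Q$, and let
$s=\mu^k(l)$. This arc survived Step 2 although $n\notin G$. Together with the
covering condition, this shows that
\begin{equation}
n\text{ is the only live student who can replace }l\text{ at }\mu^k.
\label{only}
\end{equation}
Now $n\in W_s(\nu^k)$, and all members of $W_s(\mu^k)\setminus W_s(\nu^k)$ are
live by Claim 2. So none of them can replace $l$, and (E1) gives $\nu^k(l)=s$.
Hence $l\in Q$. Going backward around the cycle, we obtain $Q=Z$. Moreover,
$\nu^k$ and $\mu^k$ agree on $Z$, and (\ref{only}) holds for every arc of the
cycle. Thus $\nu^{k+1}$ arises from $\nu^k$ by carrying out the same cycle.

Fix a school $s$. Its state at $\nu^k$ is a successor of its state at $\mu^k$.
Apply Lemma 2 in turn to the arcs $l\rightarrow n$ of the cycle with
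$\mu^k(l)=s$. At each application, $n$ is still waiting, and every student who
has stopped waiting is live. So the hypothesis of the lemma holds by
(\ref{only}). The final state admits $\nu^{k+1}(s)$, and its waiting set
contains $W_s(\nu^{k+1})$. By (F1), $\nu^{k+1}$ is stable. \textbf{Q.E.D.}

\subsection*{A.2. Proof of Theorem 2}

We use the following consequence of (F2): if $(Y,V)\in\F_s$ and $Y\subseteq A$,
then $|Y|\leq|C_s(A)|$. In particular, $|C_s(A)|$ is nondecreasing in $A$.

Suppose that two students $n_1,n_2\notin G$ can replace $l$ at some
$(X,W)\in\F_s$. By (F1), both $(X-l+n_1,\{n_2\})$ and $(X-l+n_2,\{n_1\})$ are
acceptable. By protection, $C_s$ chooses neither $n_1$ nor $n_2$ from
$X-l+n_1+n_2$. But it must choose at least $|X|$ students, a contradiction.
Hence $G$ covers the ties.

\begin{claim}
If $\nu$ is stable and $\nu\geq_G\mu$, then $\lambda=\nu\vee\mu$ is stable.
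\end{claim}

\textbf{Proof.} Clearly $\lambda$ is individually rational. Let $Q$ be the set
of students who prefer $\mu$ to $\nu$. They are outside $G$, so they are
protected. For a school $s$, put
\begin{equation*}
A=\mu(s)\cup W_s(\mu),\qquad Q^+=\mu(s)\cap Q,\qquad Q^-=\nu(s)\cap Q.
\end{equation*}
Then $\lambda(s)=(\nu(s)\setminus Q^-)\cup Q^+\subseteq A$,
$Q^-\cap A=\emptyset$ and $Q^+\subseteq W_s(\nu)$.

First, we count. By (F1), $(\nu(s),Q^+)\in\F_s$, so protection and (F2) give
\begin{equation}
C_s(\nu(s)\cup Q^+)=\nu(s).\label{prot}
\end{equation}
Also $C_s(A)=\mu(s)$. By substitutability, these two equations imply
$C_s(\lambda(s))=\lambda(s)$. Hence $(\lambda(s),\emptyset)\in\F_s$, and (F2)
gives $|\lambda(s)|\leq\min\{|\mu(s)|,|\nu(s)|\}$. Every student matched at
$\mu$ or at $\nu$ is matched at $\lambda$. Summing over schools, we get
$|\lambda(s)|=|\mu(s)|=|\nu(s)|$ for every $s$, and so $|Q^+|=|Q^-|$.

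Second, fix $s$ and write $Q^-=\{l_1,\ldots,l_r\}$. For $j=0,\ldots,r$, let
\begin{equation*}
A_j=A\cup\{l_{j+1},\ldots,l_r\},\qquad X_j=C_s(A_j),\qquad
\sigma_j=(X_j,A_j\setminus X_j).
\end{equation*}
By substitutability and (\ref{prot}),
$X_0\subseteq(\mu(s)\setminus Q^+)\cup Q^-$. The right side has $|\mu(s)|$
members, and $|X_0|\geq|X_j|\geq|X_r|=|\mu(s)|$. So the inclusion is an equality
and all $X_j$ have the same size. By substitutability again,
$X_j=X_{j-1}-l_j+n_j$, where $n_1,\ldots,n_r$ enumerate $X_r\setminus X_0=Q^+$.

Thus $n_j$ can replace $l_j$ at $\sigma_{j-1}$. No one else can: the resulting
state would leave the protected student $n_j$ waiting, although
$n_j\in C_s(A_j)$.

Third, let $Y_0=\nu(s)$ and $V_0=W_s(\nu)\cap A$. This state is acceptable by
(F1). It is a successor of $\sigma_0$, because $Y_0\subseteq A_0$ and
$V_0\cap\mu(s)=Q^+$ is disjoint from $X_0$. Define
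\begin{equation*}
(Y_j,V_j)=(Y_{j-1}-l_j+n_j,\ V_{j-1}-n_j).
\end{equation*}
If $(Y_{j-1},V_{j-1})$ is a successor of $\sigma_{j-1}$, then Lemma 2 shows that
$(Y_j,V_j)$ is acceptable, and it is a successor of $\sigma_j$. Finally,
$Y_r=\lambda(s)$ and $V_r=W_s(\nu)\cap W_s(\mu)=W_s(\lambda)$.
\textbf{Q.E.D.}\medskip

Now let $\nu$ be stable with $\nu\geq_G\mu^*$. Since $\mu^*\geq\mu$, Claim 3
shows that $\nu\vee\mu$ is stable. Theorem 1, applied to this matching, gives
$\mu^*\geq\nu\vee\mu\geq\nu$. Hence $\nu$ does not Pareto dominate $\mu^*$ for
any group. A matching that Pareto dominates $\mu^*$ for some $G'\supseteq G$
satisfies $\nu\geq_G\mu^*$, so (i) follows. Every matching that is stable for
$(\F'_s)_{s\in S}$ is stable, so (ii) follows from (i). \textbf{Q.E.D.}

\subsection*{A.3. Proof of Theorem 3}

Let $O$ be the set of students who are not improved by $\succ'$. Fix a school
$s$ with a set $T$ of $q$ seats. For $i\in O$ and $t\in T$,
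\begin{equation}
i\succ'_t j\quad\text{implies}\quad i\succ_s j.\label{out}
\end{equation}
In particular, all seats rank $O$ in the same way. Define
\begin{equation*}
d(t,j)=|\{i\in O\mid i=j\text{ or }i\succ'_t j\}|.
\end{equation*}
For $i\in O$, the number $d(t,i)$ does not depend on $t$, and $j\succ'_t i$
implies $d(t,j)<d(t,i)$.

List the pairs $(t,j)$ in increasing order of $d$. Break ties first by the rank
of $j$ in $\succ'_t$, best first, and then by a fixed order of the seats. Give
the $r$th pair the cost $2^r$. Then each seat finds its higher ranked students
cheaper, and distinct sets of pairs have distinct total costs. If $|A|\leq q$,
let $C_s(A)=A$. Otherwise, let $C_s(A)$ be the range of the cheapest injection
from $T$ to $A$. This is an assignment problem with costs of polynomial length,
so it is solvable in polynomial time.

\begin{claim}
$C_s$ is a policy, and these policies protect every student in $O$.
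\end{claim}

\textbf{Proof.} No rejected student ranks above the occupant of a seat $t$ in
$\succ'_t$, since substituting her would lower the cost. Hence the chosen state
is acceptable.

For substitutability, let $A'\subseteq A$, where we may assume $|A'|>q$. Let
$\pi$ and $\pi'$ be the cheapest injections into $A$ and $A'$. Suppose that
$j_0\in A'$ is in the range of $\pi$ but not of $\pi'$. Put
$t_a=\pi^{-1}(j_{a-1})$ and $j_a=\pi'(t_a)$, until some $j_r$ is outside the
range of $\pi$. The students $j_0,\ldots,j_r$ are distinct and lie in $A'$.
Exchanging the values of $\pi$ and $\pi'$ on $t_1,\ldots,t_r$ gives two new
injections, into $A$ and $A'$, with the same combined cost. This contradicts the
uniqueness of the cheapest injections.

Finally, let $(X,W)$ be acceptable with $i\in W\cap O$, and let $\pi$ be a
seating. By (\ref{out}), $\pi(t)\succ'_t i$ for all $t$. So every pair of $\pi$
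precedes every pair $(t',i)$ in the list. As the costs are distinct powers of
two, $\pi$ is cheaper than any injection that uses $i$. Hence
$i\notin C_s(X\cup W)$. \textbf{Q.E.D.}\medskip

Let $\phi$ run deferred acceptance with these policies, and then the replacement
algorithm for the group $I\setminus O$. Part (i) follows from Proposition 1,
Claim 4 and Theorem 2(i). If $\succ'$ is stronger than $\succ''$, then
$(\succ_s\cap\succ'_t)\subseteq(\succ_s\cap\succ''_t)$ for every seat. Every
seating for $\succ''$ is then a seating for $\succ'$, and (ii) follows from
Theorem 2(ii). In case (iii), $C_s$ chooses the best students in the common
adjusted order. The deferred acceptance outcome is then weakly preferred by all
students to every stable matching for $\succ'$ (Gale and Shapley (1962)), and
$\phi$ harms no one relative to it. \textbf{Q.E.D.}

\subsection*{A.4. Proof of Theorem 4}

We reduce from 3-SAT. Preference lists show only the schools preferred to
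$\emptyset$, best first. The \emph{holders} of a school are its students at the
initial matching $\mu$, and an \emph{improvement} is a stable $\nu\geq\mu$. By
Lemma 1, an improvement keeps the number of students at every school, and
unmatched students remain unmatched.

A \emph{wire} is a pair of students, its tail and its head, who may coincide. To
lay it from a school $u$ to another school $v$ means to make the tail a holder
of $u$, and $v$ the first choice of the head. The wire is \emph{active} if the
tail has left $u$ and the head is at $v$. It is \emph{idle} if neither has
happened. A \emph{plain} wire is one student with the list $v,u$, and it is
always active or idle in an improvement.

The schools between which wires are laid are called \emph{nodes}. The capacity
of a node is the number of wires that leave it, and at most two wires enter it.
It ranks its holders first and ties the heads of the entering wires. Thus a node
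is elementary, and its state is acceptable whenever it is full and no holder
waits.

If all wires at a node are active or idle in an improvement, then as many active
wires enter it as leave it. In particular, wires can be joined \emph{in series}
through nodes of capacity one. The result is again a wire, and if each part is
active or idle, then all parts are active or all are idle.

A \emph{gadget} is a set of schools and students with two wires, connected to
the rest of the market only by laying these wires.

\begin{claim}
There is a gadget, made of elementary schools and copies of $\F$, with the
following properties.

\begin{description}
\item[(a)] In every improvement, each of its two wires is active or idle, and
they are not both active. If both are idle, no member of $G$ in the gadget
moves.

\item[(b)] Either wire can be made active, with the other idle, by a
reassignment that harms no student and leaves all schools of the gadget in
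acceptable states.
\end{description}
\end{claim}

\textbf{Proof.} \textit{Case 1: (E1) fails.} All students will belong to $G$.
Fix $(X,W)$ and $l^*\in X$ for which some successor violates (E1). Among the
violating successors $(Y,V)$, choose one that minimizes
$|X\setminus Y|+|W\setminus V|+|B|$, where $B=W\setminus(V\cup Y)$. Let
$L=X\setminus Y$ and $Y\setminus X=\{n_1,\ldots,n_k\}$, so that $|L|=k\geq1$. We
have $k+|B|\geq2$, since otherwise $n_1$ could replace $l^*$. By minimality,
$(Y,V)$ is the only successor $(Y',V')$ with
\begin{equation}
l^*\in X\setminus Y'\subseteq L,\qquad V'\supseteq V,\qquad
W\setminus(V'\cup Y')\subseteq B,\label{min}
\end{equation}
because every such successor also violates (E1).

We first build a \emph{device}. Let $s$ be a copy of $\F$ with applicants
$X\cup W$ and holders $X$. Students in $(X\cap Y)\cup V$ list only $s$, and
those in $V$ are unmatched. Students in $L$ have the list $s_1,s$. Here $s_1$
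has capacity $k$ and a linear priority: first its holders $p_1,\ldots,p_k$, then
$l^*$, then the rest of $L$.

Each pair $(n_a,p_a)$ is a wire. When it is laid from $u$ to $v$, student $n_a$
has the list $s,u$ and $p_a$ has the list $v,s_1$. Each $b\in B$ is a wire on
her own, with the list $v,s,u$. The first wire of the device is $(n_1,p_1)$. Its
second wire is the series of the other $k+|B|-1\geq1$ wires.

Consider an improvement. If some member of $L$ moves to $s_1$, then so does
$l^*$, by the priority of $s_1$. The state of $s$ then satisfies (\ref{min}), so
it is $(Y,V)$. Hence all of $L$ enter $s_1$, all $p_a$ leave it, all $n_a$ enter
$s$, and all of $B$ get their first choices. So both wires of the device are
active. If no member of $L$ moves, then no one enters $s$ or $s_1$. Every
$(n_a,p_a)$ is then idle, and every $b\in B$ is active or idle.

Thus each wire of the device is active or idle, and the second is active
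whenever the first is. If both are idle, no one in the device moves. Moreover,
making both active leaves all its schools in acceptable states.

For $c=1,2$, take two devices $\alpha_c$ and $\beta_c$. Let $e_c$ be the series
of the first wire of $\alpha_c$ and the second wire of $\beta_c$. Let $f_c$ be
the series of the second wire of $\alpha_c$ and the first wire of $\beta_c$.
Then $e_c$ is active if and only if $f_c$ is. Add two nodes $z$ and $z'$. Lay a
plain wire from $z$ to $z'$, and lay $f_1$ and $f_2$ from $z'$ to $z$. The wires
of the gadget are $e_1$ and $e_2$. Since $z$ has one seat, they are not both
active, and if both are idle, no one moves. This proves (a). For (b), activate
both wires of $\alpha_c$ and of $\beta_c$, and the plain wire.

\textit{Case 2: (E2) fails} at $(X,W)$ for $l,l',n,n'$. Let $s$ be a copy of
$\F$ with applicants $X\cup W$ and holders $X$. Its applicants other than these
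four list only $s$, and those in $W$ are unmatched. Add two new students $p$ and
$r$, and two schools of capacity one: $s_1$, held by $n$, with priority $n\ l$,
and $s_2$, held by $p$, with priority $p\ l\ r$. The wires of the gadget are
$(n',l')$, laid from $u_1$ to $v_1$, and $(r,p)$, laid from $u_2$ to $v_2$. The
lists are
\begin{gather*}
l:\ s_1,s_2,s,\qquad n:\ s,s_1,\\
n':\ s,u_1,\qquad l':\ v_1,s,\qquad r:\ s_2,u_2,\qquad p:\ v_2,s_2.
\end{gather*}
All students other than $l$ and $n$ belong to $G$.

In an improvement, only $l$ and $l'$ can leave $s$, only $n$ and $n'$ can enter
it, and every member of $W$ who does not enter keeps waiting. Student $n$ enters
$s$ if and only if $l$ moves to $s_1$. If $l$ moved to $s_2$, then $n'$ alone
would replace her at $s$, which is not acceptable. So $l$ and $n$ either
exchange schools or both stay. It follows that each of the two wires is active
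or idle.

If $(r,p)$ is active, then $l$ does not wait at $s_2$, so $l$ and $n$ have
exchanged schools. If $(n',l')$ were also active, the state of $s$ would be
$(X-l-l'+n+n',W-n-n')$, which is not acceptable. This proves (a). For (b), we
can activate $(n',l')$ alone, because $n'$ can replace $l'$. We can also
activate $(r,p)$ together with the exchange of $l$ and $n$, because $n$ can
replace $l$. \textbf{Q.E.D.}\medskip

Now take a formula with clauses $j=1,\ldots,m$ of three literals each, where
$m\geq2$. Create nodes $h_j$ and $h'_j$, with $h_{m+1}=h_1$, and lay a plain
wire from $h'_j$ to $h_{j+1}$. Each literal occurrence of clause $j$ gets a
\emph{route} that starts at $h_j$. The first two routes end at $h'_j$, and the
third ends at $h_{j+1}$.

For each pair of complementary occurrences, take one gadget and assign one of
its wires to each occurrence. A route is the series of one plain wire and all
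wires assigned to its occurrence. All students outside the gadgets belong to
$G$. Since $\F$ is fixed, the market has polynomial size. The matching $\mu$ is
stable, and the restrictions in the theorem hold by inspection.

Suppose that the formula is satisfiable. Choose one true literal in each clause,
and activate its route, together with the plain wire from $h'_j$ if the route
ends there. No gadget has both wires chosen. By (b), this gives an improvement,
and it benefits members of $G$.

Conversely, suppose that an improvement benefits a member of $G$. By (a), some
route or some plain wire from a node $h'_j$ is active. At each of the nodes
$h_j$ and $h'_j$, as many active wires enter as leave. Hence the active wires
contain a directed cycle, which must include a route of every clause. By (a), no
two active routes belong to complementary literals. Setting their literals to
true satisfies the formula. \textbf{Q.E.D.}

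\subsection*{A.5. Policies for two groups}

We verify the claims in Section 8. Suppose that $X\subseteq A$ has
$\min\{q,|A|\}$ members and takes the highest ranked within each group. Then the
two inequalities that define the standard are equivalent to each of
\begin{equation}
X\subseteq C^0(A)\cup C(A)\qquad\text{and}\qquad C^0(A)\cap C(A)\subseteq X.
\label{two}
\end{equation}
Condition (F2) is clear, and (F1) follows from the first inclusion and
substitutability. The rule $C$ is a policy. It protects the majority by the
second inclusion, since $C(A)\setminus G\subseteq C^0(A)$.

Fix an acceptable $(X,W)$ with $A=X\cup W$. Call the highest ranked waiting
student of a group its \emph{candidate}. By (\ref{two}) and substitutability,
$n$ can replace $l$ if and only if $n$ is a candidate and
$n\in C^0(A-l)\cup C(A-l)$. In (E2), $n$ and $n'$ are the candidates of the two
groups. By substitutability, every member of $X-l-l'+n+n'$ is chosen from
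$A-l-l'$ by one of the two rules. Hence (E2) holds.

For (E1), let $(Y,V)$ be a successor and $l\in X\setminus Y$. Suppose first that
both groups have a candidate who can replace $l$. Take $y\in Y\setminus X$. The
candidate of her group is $y$ or ranks above $y$, so she is not in $V$.

Otherwise, neither rule chooses any waiting student of some group from $A-l$.
Each rule chooses $q$ students from $A-l$, and so both choose the candidate $n$
of the other group. Thus $n$ can replace $l$. If $n\in V$, then both rules
choose $n$ from $Y\cup V\subseteq A-l$, which contradicts the second inclusion
in (\ref{two}) for $(Y,V)$. Hence $n\in W\setminus V$. \textbf{Q.E.D.}

\end{document}
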